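\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Vb}{\mathbb V}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Gb}{\mathbb G}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Singular SPDE with square integrable gradient noise]{Singular stochastic diffusion equations with square integrable gradient noise}
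\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 60H15, 35K92; Secondary: 47H05, 60H07}
\keywords{Singular $p$-Laplace equation, gradient Stratonovich noise, Kraichnan noise, monotone operators, Ornstein--Uhlenbeck semigroup, anomalous dissipation.}

\begin{abstract}
We prove that the singular $p$-Laplace equation, $1<p<2$, with multiplicative gradient noise has a unique probabilistically strong solution for every family of square integrable coefficient fields, on every bounded open set. No smoothness, commutation, Killing or non-degeneracy condition is imposed on the fields. The result holds for all even superlinear doubling potentials. It extends to general monotone coercive drifts with a closed linear noise operator that need not be bounded on the energy space. The proof replaces spatial mollification by the Ornstein--Uhlenbeck semigroup on Wiener space. The energy balance contains an additional dissipation term. We identify it and show that it can be positive for every $p\in(1,2)$, so that It\^o's formula for the square of the norm fails.
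\end{abstract}

\maketitle

\section{Introduction}

We are interested in the well-posedness in $L^2(\Ocal)$ of the nonlinear diffusion equation with gradient Stratonovich noise
\begin{equation}\label{eq:strat}
\left\{\begin{aligned}
dX_t&\in\div[\partial\varphi(\nabla X_t)]\,dt+\sum_{i=1}^\infty\langle b_i,\nabla X_t\rangle\circ d\beta^i_t&&\text{in }(0,T)\times\Ocal,\\
X_0&=x&&\text{in }\Ocal,
\end{aligned}\right.
\end{equation}
with Neumann, Dirichlet or periodic boundary conditions. Here $\Ocal\subset\R^d$ is a bounded open set or the torus, the $b_i$ are vector fields, the $\beta^i$ are independent Brownian motions, and $\partial\varphi$ is the subdifferential of a convex function of superlinear growth. The model case is $\varphi(\zeta)=\frac1p|\zeta|^p$ with $1<p<2$, for which the drift is the singular $p$-Laplacian.

Put $a:=\sum_i b_i\otimes b_i$. If the fields are divergence free, the It\^o form of \eqref{eq:strat} is
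\begin{equation}\label{eq:ito}
dX_t\in\div[\partial\varphi(\nabla X_t)]\,dt+\frac12\div[a\nabla X_t]\,dt+\sum_{i=1}^\infty\langle b_i,\nabla X_t\rangle\,d\beta^i_t,\qquad X_0=x.
\end{equation}
We shall solve \eqref{eq:ito} whether or not they are divergence free. Our only hypothesis on the noise is
\begin{equation}\label{eq:energy}
\sum_{i=1}^\infty\int_\Ocal|b_i|^2\,d\xi<\infty.
\end{equation}

The variational approach to monotone stochastic equations \cite{KR,LiuR} requires the noise operator to be bounded on the energy space of the drift. For the $p$-Laplacian this means $p\ge2$, see \cite[Appendix A]{DLT}, and \cite{ZWW} for variable exponents above $2$. If $p<2$, the drift controls $\nabla X$ only in $L^p$. The second order term in \eqref{eq:ito} does not help, because the quadratic variation of the noise cancels it in the energy estimate. Thus there is no $L^2$-bound for $\langle b_i,\nabla X\rangle$.

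Earlier work compensates for this by regularity and structure of the fields. In \cite{BBHT,BR} the noise is removed by means of the groups generated by smooth commuting fields. In \cite{BBT} weak solutions are defined through an optimal control problem. Ciotir and T\"olle \cite{CT} proved well-posedness for $1\le p<2$ in the sense of stochastic variational inequalities. They assume a convex smooth domain and finitely many commuting Killing fields tangent to its boundary, which are infinitesimal rotations. The total variation flow with Dirichlet conditions is treated in \cite{MR}. On the torus, T\"olle \cite{To} removed the mutual commutation of the fields, but retained a condition of Killing type relative to the metric of the drift.

Much more is known for linear equations. Le Jan and Raimond \cite{LJR} and Lototsky and Rozovskii \cite{LoR} solved them by Wiener chaos expansion without any smoothness of the coefficients. This covers Kraichnan's model of turbulent transport, where there is no flow of maps and solutions lose energy anomalously, see also \cite{DGP}. Recent results on nonlinear equations with such noise, for instance \cite{GLP} on active scalars, rely on its homogeneity and on its regularizing effect.

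Our main result, Theorem \ref{thm:main}, states that \eqref{eq:ito} is well-posed under \eqref{eq:energy} alone. The solution is a function of the initial datum and of the Brownian motions, depends on the datum contractively, and is the strong limit of viscous approximations. For bounded divergence free fields, tangent to the boundary in the Neumann case, it satisfies the It\^o equation in the weak sense. If the noise is also non-degenerate and $p\le2$, it is the only weak solution adapted to the Brownian filtration, see Proposition \ref{prop:ito}. This includes Kraichnan noise of every H\"older exponent. Theorem \ref{thm:abstract} gives the corresponding extension of the variational approach to an arbitrary closed linear noise operator. Finally, Theorem \ref{thm:anomaly} shows that the usual energy equality can fail for each $p\in(1,2)$. No proof that yields this equality can therefore reach the present generality.

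The total variation flow, $p=1$, which is included in \cite{CT}, is not covered by our existence theorem. For it we obtain uniqueness only among solutions with integrable gradient, see Remark \ref{rem:tv}.

\subsection*{Discussion of the method}
The proof in \cite{CT} smooths the solution with the resolvent of the Laplacian, and the Killing condition makes this resolvent commute with the noise. For measurable fields no useful estimate for such commutators is available. We shall smooth in the random variable instead. Let $P_\rho$, $0<\rho<1$, be the Ornstein--Uhlenbeck semigroup in Mehler's form, which averages a functional of $\beta$ over small random perturbations of $\beta$. It commutes with the gradient and with multiplication by the $b_i$, respects the boundary conditions, and decreases convex functionals. It fails to commute only with the stochastic integral, which it multiplies by $\rho$. If $\eta\in\partial\varphi(\nabla X)$ denotes the flux, then formally
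\[
d(P_\rho X)=\div[P_\rho\eta]\,dt+\frac12\div[a\nabla P_\rho X]\,dt+\rho\sum_i\langle b_i,\nabla P_\rho X\rangle\,d\beta^i.
\]
Now the second order term dominates the noise. It\^o's formula applies, and the error made in smoothing has a favorable sign.

For linear equations this damping of the noise is used in \cite[proof of Theorem 4.1]{LoR}, in terms of weights on the chaos coefficients. As far as we know, it has not been combined with monotonicity before. Of course $P_\rho$ does not commute with the nonlinearity. For uniqueness this is harmless, since we can let $\rho\to1$ before using monotonicity. For existence, the standard identification of the limit flux needs the energy equality, which is false here. We replace it by a comparison of $P_\rho X$ with the solution of the nonlinear equation whose noise is damped by the same factor $\rho$. The use of the Fenchel--Young inequality to characterize solutions goes back to \cite{BE}. For weak compactness in $L^1$ in the context of superlinear stochastic equations, compare \cite{MS}.

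\subsection*{Organization of the paper}
Section \ref{sec:hyp} contains the hypotheses and the commutation relation for $P_\rho$. In Section \ref{sec:sol} we define solutions, compare them with weak solutions of the It\^o equation, and derive the energy balance. Existence and uniqueness are proved in Section \ref{sec:main}, and anomalous dissipation in Section \ref{sec:anomaly}. The appendix gives the energy identity for equations with damped noise.

\subsection*{Notation}
We set $H:=L^2(\Ocal)$, with norm $\|\cdot\|$. The Euclidean scalar product is $\langle\cdot,\cdot\rangle$. We write $(f,g)$ for the integral over $\Ocal$ of the pointwise product of two scalar, $\R^d$-valued or $\ell^2$-valued functions. Let $Q_t:=(0,t)\times\Omega\times\Ocal$ and $Q:=Q_T$. Integrals over $Q_t$ are taken with respect to $ds\otimes\P\otimes d\xi$. The convex conjugate of $\varphi$ is $\varphi^*$, and $p':=p/(p-1)$. The constant $C$ may differ from one occurrence to the next.

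\section{Hypotheses and commutation relation}\label{sec:hyp}

\begin{assumption}\label{ass}
\begin{enumerate}
\item $\Ocal$ is a bounded open subset of $\R^d$, $d\ge1$, or $\Ocal=\T^d$. The space $W$ is either $W^{1,1}(\Ocal)$ (Neumann or periodic conditions) or $W^{1,1}_0(\Ocal)$ (Dirichlet conditions).
\item The fields $b_i:\Ocal\to\R^d$ are measurable and satisfy \eqref{eq:energy}.
\item $\varphi:\R^d\to[0,\infty)$ is convex and even, $\varphi(0)=0$, and
\[
\varphi(2\zeta)\le C(1+\varphi(\zeta)),\qquad\lim_{|\zeta|\to\infty}\frac{\varphi(\zeta)}{|\zeta|}=\infty.
\]
\end{enumerate}
\end{assumption}

\begin{example}
Condition (3) holds for $\frac1p|\zeta|^p$ with $1<p<\infty$, and for the potential $(1+|\zeta|)\log(1+|\zeta|)-|\zeta|$ considered in \cite{To}. It also holds for $|\zeta|+\varepsilon|\zeta|\log(1+|\zeta|)$, $\varepsilon>0$, whose subdifferential is multi-valued.
\end{example}

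\begin{example}\label{ex:kraichnan}
Let $\Ocal=\T^d$, $d\ge2$ and $\alpha>0$. For $k\in\mathbb Z^d\setminus\{0\}$ let $(e_{k,j})_j$ be an orthonormal basis of $k^\perp$. Kraichnan noise is given by the fields
\[
|k|^{-d/2-\alpha}e_{k,j}\cos(2\pi\langle k,\xi\rangle),\qquad|k|^{-d/2-\alpha}e_{k,j}\sin(2\pi\langle k,\xi\rangle).
\]
They are divergence free, and $a$ is a positive constant multiple of the identity.
\end{example}

The function $\varphi^*$ is again finite, nonnegative, even and superlinear. We shall make repeated use of
\[
F(\zeta,\eta):=\varphi(\zeta)+\varphi^*(\eta)-\langle\zeta,\eta\rangle\ge0,
\]
which vanishes if and only if $\eta\in\partial\varphi(\zeta)$.

Let $\Sigma$ be $\Ocal$ or $Q$. By the doubling condition, $L^\varphi(\Sigma):=\{f:\int_\Sigma\varphi(f)<\infty\}$ is a Banach space with the norm $\|f\|_\varphi:=\inf\{\lambda>0:\int_\Sigma\varphi(f/\lambda)\le1\}$. Bounded functions are dense in it, and a uniformly bounded sequence converges in norm if it converges in measure. Hence $L^\varphi(\Ocal)$ is separable, and translations in time are continuous on $L^\varphi(Q)$. From $|\langle\zeta,\eta\rangle|\le\varphi(\zeta)+\varphi^*(\eta)$ we get
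\begin{equation}\label{eq:holder}
\int_\Sigma|\langle g,f\rangle|\le\Big(1+\int_\Sigma\varphi^*(g)\Big)\|f\|_\varphi.
\end{equation}

\begin{lem}\label{lem:compact}
Suppose that $\sup_n\int_Q[\varphi(f_n)+\varphi^*(g_n)]<\infty$. Then, along a subsequence, $f_n\wto f$ and $g_n\wto g$ weakly in $L^1(Q;\R^d)$. For every measurable $E\subset Q$,
\[
\int_E\varphi(f)\le\liminf_n\int_E\varphi(f_n),\qquad\int_E\varphi^*(g)\le\liminf_n\int_E\varphi^*(g_n).
\]
Moreover, $\int_Q\langle g_n,h\rangle\to\int_Q\langle g,h\rangle$ for all $h\in L^\varphi(Q)$.
\end{lem}
\begin{proof}
Both sequences are uniformly integrable by superlinearity, so the Dunford--Pettis theorem applies. The convex integrals are lower semi-continuous on $L^1$ by Fatou's lemma, hence weakly so. The last assertion holds for bounded $h$, and extends to all $h$ by \eqref{eq:holder}.
\end{proof}

For $u\in W$ let $B_iu:=\langle b_i,\nabla u\rangle$ and $Bu:=(B_iu)_{i\ge1}$. We define
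\[
S:=\{u\in H\cap W:\ \nabla u\in L^\varphi(\Ocal),\ Bu\in L^2(\Ocal;\ell^2)\}.
\]
The map $u\mapsto\nabla u$ is a closed operator from $H$ to $L^1$, and $u\mapsto(\nabla u,Bu)$ is a closed operator from $H$ to $L^1\times L^2$, as one sees by passing to a.e.\ convergent subsequences. By Mazur's lemma, these relations are preserved under weak limits in $L^2(Q)$ and $L^1(Q)$. Furthermore, $S$ is a separable Banach space with the norm $\|u\|+\|\nabla u\|_\varphi+\|Bu\|_{L^2}$. By \eqref{eq:energy} it contains $C_c^\infty(\Ocal)$, so it is dense in $H$.

We work on the product of an arbitrary probability space $\Omega_0$, which carries the initial datum, with Wiener space. Thus $\Omega=\Omega_0\times C([0,T];\R)^{\mathbb N}$, and $\beta=(\beta^i)$ is the coordinate process of the second factor, with law $\mathbb W$. Let $\{\Fcal_t\}$ be the augmented filtration generated by $\omega_0\in\Omega_0$ and by $\beta$. For $0<\rho<1$ set
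\[
(P_\rho f)(\omega_0,\beta):=\int f\big(\omega_0,\rho\beta+\sqrt{1-\rho^2}\,\beta'\big)\,\mathbb W(d\beta').
\]
We recall the standard properties of this operator, cf.\ \cite[Section 1.4]{Nu}. For $1\le q<\infty$ and any separable Banach space $E$, it is a contraction on $L^q(\Omega;E)$, and it tends strongly to the identity as $\rho\to1$. It is symmetric on $L^2(\Omega;H)$, and acts as multiplication by $\rho^n$ on the $n$-th Wiener chaos (with $\Fcal_0$-measurable coefficients). In particular, it fixes $\Fcal_0$-measurable variables. We apply $P_\rho$ to processes at each fixed time, which preserves progressive measurability. Being an integral, $P_\rho$ commutes with closed operators acting on the space variable.

\begin{lem}\label{lem:commute}
Let $\sigma\in L^2([0,T]\times\Omega;\ell^2)$ be progressively measurable. Then
\[
P_\rho\sum_i\int_0^t\sigma^i_s\,d\beta^i_s=\rho\sum_i\int_0^tP_\rho\sigma^i_s\,d\beta^i_s.
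\]
\end{lem}
\begin{proof}
By It\^o's isometry it suffices to consider a single term $f\,(\beta^i_t-\beta^i_s)$, with $f$ bounded and $\Fcal_s$-measurable. After the substitution $\beta\mapsto\rho\beta+\sqrt{1-\rho^2}\beta'$, the factor $f$ is independent of the increment of $\beta'$ over $[s,t]$. Integration over $\beta'$ therefore leaves $\rho\,(P_\rho f)(\beta^i_t-\beta^i_s)$.
\end{proof}

\begin{lem}\label{lem:vitali}
Suppose that $\int_Q[\varphi(f)+\varphi^*(g)]<\infty$. Then
\begin{equation}\label{eq:jensen}
\varphi(P_\rho f)\le P_\rho\varphi(f),\qquad\varphi^*(P_\rho g)\le P_\rho\varphi^*(g).
\end{equation}
As $\rho\to1$, the functions $\varphi(P_\rho f)$, $\varphi^*(P_\rho g)$ and $\langle P_\rho f,P_\rho g\rangle$ converge in $L^1(Q)$ to $\varphi(f)$, $\varphi^*(g)$ and $\langle f,g\rangle$.
\end{lem}
\begin{proof}
Jensen's inequality gives \eqref{eq:jensen}. The three functions converge in measure. They are dominated in absolute value by $P_\rho[\varphi(f)+\varphi^*(g)]$, which converges in $L^1(Q)$. We conclude by Vitali's theorem.
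\end{proof}

\section{Solutions and the energy balance}\label{sec:sol}

Let $\Vb$ be the space of weakly continuous maps $u:[0,T]\to L^2(\Omega;H)$ which are progressively measurable as elements of $L^2(Q)$, take values in $W$ $dt\otimes\P$-a.e., and satisfy $\nabla u\in L^\varphi(Q)$. Let
\[
\Sb:=\{u\in\Vb:\ Bu\in L^2(Q;\ell^2)\},
\]
and let $\Gb$ be the linear span of the progressively measurable $g:Q\to\R^d$ with $\int_Q\varphi^*(g)<\infty$. All three spaces are invariant under $P_\rho$.

Let $x\in L^2(\Omega,\Fcal_0,\P;H)$ and $0<\theta\le1$. We first regard the flux as a given function $g\in\Gb$, and consider the linear equation with noise damped by $\theta$,
\begin{equation}\label{eq:lin}
(u_t,v)=(x,v)-\int_0^t\Big[(g_s,\nabla v)+\frac12(Bu_s,Bv)\Big]ds+\theta\sum_i\int_0^t(B_iu_s,v)\,d\beta^i_s.
\end{equation}
Identities of this kind are always required to hold $\P$-a.s., for each $t\in[0,T]$.

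\begin{defn}\label{def:lin}
For $\theta<1$, we write $(u,g)\in\Lcal_\theta(x)$ if $u\in\Sb$, $g\in\Gb$ and \eqref{eq:lin} holds for all $v\in S$. We write $(u,g)\in\Lcal_1(x)$ if $u\in\Vb$, $g\in\Gb$ and
\[
(P_\rho u,P_\rho g)\in\Lcal_\rho(x)\quad\text{for all }\rho\in(0,1).
\]
\end{defn}

These relations are linear in $(u,g,x)$. Applying $P_\rho$ to \eqref{eq:lin} and using Lemma \ref{lem:commute}, we obtain
\begin{equation}\label{eq:intertwine}
(u,g)\in\Lcal_\theta(x)\quad\Longrightarrow\quad(P_\rho u,P_\rho g)\in\Lcal_{\rho\theta}(x).
\end{equation}
The same computation, together with the limit $\rho\to1$, shows that for $u\in\Sb$ the relation $(u,g)\in\Lcal_1(x)$ is equivalent to \eqref{eq:lin} with $\theta=1$. So Definition \ref{def:lin} extends the usual variational formulation to processes for which $Bu$ is not square integrable.

\begin{defn}\label{def:sol}
A process $X$ is a \emph{solution} to \eqref{eq:ito} if there is a flux $\eta$ such that
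\[
(X,\eta)\in\Lcal_1(x)\qquad\text{and}\qquad\eta\in\partial\varphi(\nabla X)\quad\text{a.e.\ in }Q.
\]
If this holds with $\Lcal_\theta(x)$, $\theta<1$, in place of $\Lcal_1(x)$, we call $X$ a \emph{$\theta$-solution}.
\end{defn}

For divergence free fields, a $\theta$-solution solves \eqref{eq:strat} with fields $\theta b_i$ and with the additional viscosity $\frac{1-\theta^2}2\div[a\nabla X]$. In Example \ref{ex:kraichnan} this is a small multiple of the Laplacian.

We next compare Definition \ref{def:lin} with the weak form of the It\^o equation. The skew-symmetry condition
\begin{equation}\label{eq:skew}
(B_iu,v)=-(u,B_iv),\qquad u,v\in S,\ i\ge1,
\end{equation}
is the weak form of $\div b_i=0$, together with tangency to the boundary in the Neumann case. It is not needed for Theorem \ref{thm:main}.

\begin{prop}\label{prop:ito}
Suppose that $a$ is bounded and that \eqref{eq:skew} holds. Let $u\in\Vb$ and $g\in\Gb$.
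\begin{enumerate}
\item If $(u,g)\in\Lcal_1(x)$, then for every $v\in S$ with bounded gradient,
\begin{equation}\label{eq:weak}
(u_t,v)=(x,v)-\int_0^t\Big(g_s+\frac12a\nabla u_s,\nabla v\Big)ds-\sum_i\int_0^t(u_s,B_iv)\,d\beta^i_s.
\end{equation}
The converse holds if such $v$ are dense in $S$ and $P_\rho u\in\Sb$ for all $\rho<1$.
\item Suppose in addition that $a$ is uniformly positive definite and that $\varphi(\zeta)\le C(1+|\zeta|^2)$. Let $L$ be the self-adjoint operator on $H$ given by $(Lv,v')=-(Bv,Bv')$, with form domain $S=W\cap H^1(\Ocal)$. Then $(u,g)\in\Lcal_1(x)$ if and only if, for all $v$ in a core of $L$,
\begin{equation}\label{eq:veryweak}
(u_t,v)=(x,v)+\int_0^t\Big[\frac12(u_s,Lv)-(g_s,\nabla v)\Big]ds-\sum_i\int_0^t(u_s,B_iv)\,d\beta^i_s.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(1): Use \eqref{eq:skew} in the equation for $P_\rho u$ and let $\rho\to1$. For the converse, apply $P_\rho$ to \eqref{eq:weak}, use \eqref{eq:skew}, and extend to all $v\in S$ by density.

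(2): The growth bound gives $\Gb\subset L^2(Q;\R^d)$, and necessity follows as in (1). Conversely, \eqref{eq:veryweak} extends to all $v\in\dom(L)$. Fix $\rho<1$. The linear equation \eqref{eq:lin} with $\theta=\rho$ and flux $P_\rho g$ is coercive in the Gelfand triple $S\subset H\subset S^*$. Hence it has a solution $\tilde u\in L^2([0,T]\times\Omega;S)\cap L^2(\Omega;C([0,T];H))\subset\Sb$, see \cite[Theorem 4.2.4]{LiuR}. By Lemma \ref{lem:commute} and \eqref{eq:skew}, the difference $y:=P_\rho u-\tilde u$ satisfies
\[
(y_t,v)=\frac12\int_0^t(y_s,Lv)\,ds-\rho\sum_i\int_0^t(y_s,B_iv)\,d\beta^i_s,\qquad v\in\dom(L).
\]
We now use the chaos argument of \cite{LJR,LoR}. Let $\Pi_n$ be the projection onto the $n$-th chaos, and $\Pi_{-1}:=0$. Stochastic integration raises the order of a chaos by one. So if $\Pi_{n-1}y=0$, then $(\Pi_ny_t,v)=\frac12\int_0^t(\Pi_ny_s,Lv)\,ds$. Taking $v$ in bounded spectral subspaces of $L$ and using Gronwall's lemma, we get $\Pi_ny=0$. By induction $y=0$, that is, $(P_\rho u,P_\rho g)\in\Lcal_\rho(x)$.
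\end{proof}

In Example \ref{ex:kraichnan}, the smooth functions form a core of $L$. There, for $1<p\le2$, our solutions are exactly the distributional solutions in $\Vb$.

The following form of It\^o's formula is proved in Appendix \ref{app}.

\begin{lem}\label{lem:energy}
Let $\theta<1$ and $(u,g)\in\Lcal_\theta(x)$. Then for all $t\in[0,T]$,
\begin{equation}\label{eq:identity}
\frac12\E\|u_t\|^2+\frac{1-\theta^2}2\int_{Q_t}|Bu|^2+\int_{Q_t}\langle g,\nabla u\rangle=\frac12\E\|x\|^2.
\end{equation}
\end{lem}

\begin{prop}\label{prop:balance}
Let $(u,g)\in\Lcal_1(x)$. Then for all $t\in[0,T]$ the limit
\[
D_t(u):=\lim_{\rho\to1}\frac{1-\rho^2}2\int_{Q_t}|BP_\rho u|^2\ \ge0
\]
exists, and
\begin{equation}\label{eq:balance}
\frac12\E\|u_t\|^2+D_t(u)+\int_{Q_t}\langle g,\nabla u\rangle=\frac12\E\|x\|^2.
\end{equation}
\end{prop}
\begin{proof}
Apply \eqref{eq:identity} to $(P_\rho u,P_\rho g)\in\Lcal_\rho(x)$. As $\rho\to1$, the first term converges by strong continuity of $P_\rho$. The third converges by Lemma \ref{lem:vitali} and linearity. Hence the second converges as well.
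\end{proof}

\section{Existence and uniqueness}\label{sec:main}

\subsection{Existence}

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{ass} holds, and let $x\in L^2(\Omega,\Fcal_0,\P;H)$. Then \eqref{eq:ito} has a unique solution $X$. Moreover:
\begin{enumerate}
\item If $Y$ is the solution with initial datum $y$, then
\[
\sup_{t\in[0,T]}\E\|X_t-Y_t\|^2\le\E\|x-y\|^2.
\]
\item For each $\theta\in(0,1)$ there is a unique $\theta$-solution $X^\theta$, and for every $t\in[0,T]$,
\[
\lim_{\theta\to1}\E\|X^\theta_t-X_t\|^2=0.
\]
\item For every $t\in[0,T]$, the energy balance \eqref{eq:balance} holds for $X$ and its flux $\eta$, and
\[
D_t(X)=\lim_{\theta\to1}\frac{1-\theta^2}2\int_{Q_t}|BX^\theta|^2.
\]
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step I (existence of $\theta$-solutions):}

Fix $\theta<1$. Choose $e_1,e_2,\ldots\in S$ which are orthonormal in $H$ and span a dense subspace of $S$. Let $\pi_n$ be the orthogonal projection of $H$ onto $S_n:=\operatorname{span}\{e_1,\ldots,e_n\}$. Let
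\[
\varphi_n(\zeta):=\inf_{\zeta'}\Big[\varphi(\zeta')+\frac n2|\zeta-\zeta'|^2\Big],\qquad\Psi_n:=\nabla\varphi_n,\qquad J_n\zeta:=\zeta-\frac1n\Psi_n(\zeta).
\]
The Yosida approximation $\Psi_n$ is continuous and monotone, and $\Psi_n(\zeta)\in\partial\varphi(J_n\zeta)$. Therefore
\begin{equation}\label{eq:yosida}
\langle\Psi_n(\zeta),\zeta\rangle\ge\varphi(J_n\zeta)+\varphi^*(\Psi_n(\zeta)).
\end{equation}
Since $0\le\varphi_n\le\varphi$, convexity gives $\pm\langle\Psi_n(\zeta),\zeta'\rangle\le\varphi(\zeta\pm\zeta')$. By dominated convergence, $u\mapsto(\Psi_n(\nabla u),\nabla e_j)$ is finite and continuous on $S_n$.

Consider the equation in $S_n$ given by $X^n_0=\pi_nx$ and, for $j\le n$,
\begin{equation}\label{eq:galerkin}
d(X^n,e_j)=-\Big[(\eta^n,\nabla e_j)+\frac12(BX^n,Be_j)\Big]dt+\theta\sum_{i\le n}(B_iX^n,e_j)\,d\beta^i,
\end{equation}
where $\eta^n:=\Psi_n(\nabla X^n)$. Its drift is continuous and dissipative, and its diffusion coefficient is linear. So it has a global strong solution \cite[Theorem 3.1.1]{LiuR}. It\^o's formula, localization and \eqref{eq:yosida} yield
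\begin{equation}\label{eq:apriori-n}
\frac12\E\|X^n_t\|^2+\frac{1-\theta^2}2\int_{Q_t}|BX^n|^2+\int_{Q_t}\big[\varphi(J_n\nabla X^n)+\varphi^*(\eta^n)\big]\le\frac12\E\|x\|^2.
\end{equation}
In particular, $\nabla X^n-J_n\nabla X^n=\eta^n/n\to0$ in $L^1(Q)$. By Lemma \ref{lem:compact} and closedness, along a subsequence,
\[
X^n\wto X^\theta,\quad BX^n\wto BX^\theta\quad\text{in }L^2,\qquad J_n\nabla X^n\wto\nabla X^\theta,\quad\eta^n\wto\eta^\theta\quad\text{in }L^1.
\]
For fixed $j$ and $t$, the integral of the right hand side of \eqref{eq:galerkin} over $[0,t]$ converges weakly in $L^1(\Omega)$. Here we use the last assertion of Lemma \ref{lem:compact} and the weak continuity of the stochastic integral. As $X^n_t$ is bounded in $L^2(\Omega;H)$, it converges weakly for every $t$. The limit is a version of $X^\theta$ which satisfies \eqref{eq:lin} with $g=\eta^\theta$ for $v=e_j$, and by density for all $v\in S$. This version is bounded in $L^2(\Omega;H)$, and so it is weakly continuous by the equation. Thus $(X^\theta,\eta^\theta)\in\Lcal_\theta(x)$.

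We pass to the lower limit in \eqref{eq:apriori-n} with $t=T$, and subtract the identity \eqref{eq:identity} for $X^\theta$. The result is $\int_QF(\nabla X^\theta,\eta^\theta)\le0$. Hence $\eta^\theta\in\partial\varphi(\nabla X^\theta)$ a.e., and $X^\theta$ is a $\theta$-solution. Now \eqref{eq:identity} gives
\begin{equation}\label{eq:apriori}
\frac12\E\|X^\theta_t\|^2+\int_{Q_t}\big[\varphi(\nabla X^\theta)+\varphi^*(\eta^\theta)\big]\le\frac12\E\|x\|^2.
\end{equation}

\emph{Step II ($\theta\to1$):}

By \eqref{eq:apriori} and Lemma \ref{lem:compact}, along a sequence $\theta\to1$,
\[
X^\theta\wto X\quad\text{in }L^2,\qquad\nabla X^\theta\wto\nabla X,\quad\eta^\theta\wto\eta\quad\text{in }L^1,
\]
and $\int_Q[\varphi(\nabla X)+\varphi^*(\eta)]<\infty$. There is no uniform bound for $BX^\theta$, but there is one after smoothing. Fix $\rho<1$. By \eqref{eq:intertwine}, $(P_\rho X^\theta,P_\rho\eta^\theta)\in\Lcal_{\rho\theta}(x)$. Therefore \eqref{eq:identity}, \eqref{eq:jensen} and \eqref{eq:apriori} give
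\[
\frac{1-\rho^2}2\int_Q|BP_\rho X^\theta|^2\le\frac12\E\|x\|^2+\int_Q\big[\varphi(P_\rho\nabla X^\theta)+\varphi^*(P_\rho\eta^\theta)\big]\le\E\|x\|^2.
\]
Consequently $BP_\rho X^\theta\wto BP_\rho X$ in $L^2$, and we can pass to the limit in the equation for $P_\rho X^\theta$ as in Step I. It follows that $P_\rho X^\theta_t$ converges weakly for every $t$, and that $(P_\rho X,P_\rho\eta)\in\Lcal_\rho(x)$.

The operators $P_\rho$ are symmetric, and the union of their ranges is dense in $L^2(\Omega;H)$. Together with \eqref{eq:apriori}, this shows that $X^\theta_t$ itself converges weakly for every $t$, and that the limit is a weakly continuous version of $X$. Thus $(X,\eta)\in\Lcal_1(x)$.

\emph{Step III (identification of the flux):}

For every $\theta<1$, both $(X^\theta,\eta^\theta)$ and $(P_\theta X,P_\theta\eta)$ belong to $\Lcal_\theta(x)$. We apply Lemma \ref{lem:energy} to their difference. With
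\[
R^\theta_t:=\frac12\E\|X^\theta_t-P_\theta X_t\|^2+\frac{1-\theta^2}2\int_{Q_t}|B(X^\theta-P_\theta X)|^2\ge0,
\]
we obtain
\begin{equation}\label{eq:compare}
R^\theta_t+\int_{Q_t}\langle\eta^\theta-P_\theta\eta,\nabla X^\theta-P_\theta\nabla X\rangle=0.
\end{equation}
For any four vectors,
\[
\langle\eta_1-\eta_2,\zeta_1-\zeta_2\rangle=F(\zeta_1,\eta_2)+F(\zeta_2,\eta_1)-F(\zeta_1,\eta_1)-F(\zeta_2,\eta_2).
\]
Since $F(\nabla X^\theta,\eta^\theta)=0$, identity \eqref{eq:compare} becomes
\begin{equation}\label{eq:key}
R^\theta_t+\int_{Q_t}F(\nabla X^\theta,P_\theta\eta)+\int_{Q_t}F(P_\theta\nabla X,\eta^\theta)=\int_{Q_t}F(P_\theta\nabla X,P_\theta\eta).
\end{equation}
Take $t=T$ and set $I:=\int_QF(\nabla X,\eta)\in[0,\infty)$. By Lemma \ref{lem:vitali}, the right hand side tends to $I$.

We claim that each of the two integrals on the left has lower limit at least $I$ along a subsequence of the sequence of Step II. We may assume that $P_\theta\eta\to\eta$ and $P_\theta\nabla X\to\nabla X$ a.e. By Egorov's theorem there are sets $E\subset Q$, with complements of arbitrarily small measure, on which both limits are bounded and the convergence is uniform. On such a set,
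\[
\int_E\varphi^*(P_\theta\eta)\to\int_E\varphi^*(\eta),\qquad\int_E\langle\nabla X^\theta,P_\theta\eta\rangle\to\int_E\langle\nabla X,\eta\rangle,
\]
while $\liminf\int_E\varphi(\nabla X^\theta)\ge\int_E\varphi(\nabla X)$. As $F\ge0$, we get
\[
\liminf\int_QF(\nabla X^\theta,P_\theta\eta)\ge\int_EF(\nabla X,\eta),
\]
and the right hand side is arbitrarily close to $I$. The second integral is treated in the same way, with the roles of $\varphi$ and $\varphi^*$ exchanged. This proves the claim.

It follows that $2I\le I$, so $I=0$. Hence $\eta\in\partial\varphi(\nabla X)$ a.e., and $X$ is a solution.

\emph{Step IV (strong convergence):}

Identity \eqref{eq:key} holds for all $\theta<1$, and its right hand side is at most $\int_QF(P_\theta\nabla X,P_\theta\eta)$, which tends to $I=0$. Therefore $R^\theta_t\to0$ as $\theta\to1$, without passing to a subsequence. Since $P_\theta X_t\to X_t$ in $L^2(\Omega;H)$, this gives the convergence in (2). It also gives
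\[
\sqrt{1-\theta^2}\,\Big(\|BX^\theta\|_{L^2(Q_t)}-\|BP_\theta X\|_{L^2(Q_t)}\Big)\to0,
\]
and (3) follows from Proposition \ref{prop:balance}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main} (continued)]
Let $X,Y$ be any solutions with initial data $x,y$ and fluxes $\eta,\tilde\eta$. Then $(X-Y,\eta-\tilde\eta)\in\Lcal_1(x-y)$, and Proposition \ref{prop:balance} gives
\[
\frac12\E\|X_t-Y_t\|^2+D_t(X-Y)+\int_{Q_t}\langle\eta-\tilde\eta,\nabla X-\nabla Y\rangle=\frac12\E\|x-y\|^2.
\]
The second term is nonnegative, and so is the third, by monotonicity of $\partial\varphi$. This proves (1) and uniqueness. For $\theta$-solutions we use Lemma \ref{lem:energy} in the same way.
\end{proof}

\begin{rem}
Uniqueness refers to processes adapted to $\{\Fcal_t\}$, that is, to probabilistically strong solutions. We make no claim about larger filtrations. Rough linear equations can have further solutions there, see \cite{LJR2}.
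\end{rem}

\begin{rem}\label{rem:tv}
For $\varphi(\zeta)=|\zeta|$ we have $L^\varphi=L^1$, and the elements of $\Gb$ are bounded. The proofs of Lemma \ref{lem:energy} and Proposition \ref{prop:balance} remain valid, and so does the proof of uniqueness. Thus the total variation flow has at most one solution with $\nabla X\in L^1(Q)$. The existence proof breaks down, because the gradients may converge to a singular measure. We do not know whether this equation is well-posed under \eqref{eq:energy} alone.
\end{rem}

\subsection{General monotone operators}

The argument uses little about the operators $\nabla$ and $B$ besides their closedness, and the drift need not have a potential. Let now $H$ be any separable Hilbert space, and let $V$ be a separable reflexive Banach space which is continuously and densely embedded in $H$. Let $1<p<\infty$, and let $A:V\to V^*$ be monotone and hemicontinuous, with
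\[
\langle Au,u\rangle\ge c\|u\|_V^p-C(1+\|u\|^2),\qquad\|Au\|_{V^*}\le C(1+\|u\|_V^{p-1})
\]
for some $c>0$. Let $B=(B_i)$ be a closed linear operator from $H$ to $\ell^2(H)$ such that $S:=V\cap\dom(B)$ is dense in $H$. We consider
\begin{equation}\label{eq:abstract}
dX_t+AX_t\,dt=-\frac12B^*BX_t\,dt+\sum_iB_iX_t\,d\beta^i_t,\qquad X_0=x.
\end{equation}
Solutions are defined as in Section \ref{sec:sol}, with the following changes. In the definition of $\Vb$, the conditions on $\nabla u$ become $u\in L^p([0,T]\times\Omega;V)$. The space $\Gb$ consists of the progressively measurable elements of $L^{p'}([0,T]\times\Omega;V^*)$. The pairing $(g,\nabla v)$ becomes the duality $\langle g,v\rangle$, and the flux is $\eta=AX$.

\begin{thm}\label{thm:abstract}
For every $x\in L^2(\Omega,\Fcal_0,\P;H)$, equation \eqref{eq:abstract} has a unique solution, and assertions (1)--(3) of Theorem \ref{thm:main} hold.
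\end{thm}
\begin{proof}
Write $[g,u]_t:=\E\int_0^t\langle g_s,u_s\rangle\,ds$. The proof of Lemma \ref{lem:energy} is unchanged, with H\"older's inequality in place of \eqref{eq:holder}. The operators $P_\rho$ are contractions on $L^p([0,T]\times\Omega;V)$ and on $\Gb$, and tend strongly to the identity on both. This replaces Lemma \ref{lem:vitali}, so Proposition \ref{prop:balance} and uniqueness follow as before.

For existence we use Minty's lemma: if $u^n\wto u$, $Au^n\wto\eta$ in these two spaces and $\limsup[Au^n,u^n]_T\le[\eta,u]_T$, then $\eta=Au$.

In Step I take $\eta^n:=AX^n$, noting that $A$ is continuous on finite dimensional subspaces. Then \eqref{eq:apriori-n} holds with $[AX^n,X^n]_t$ as its third term. By coercivity and Gronwall's lemma, it bounds $\sup_t\E\|X^n_t\|^2$, as well as $X^n$ and $AX^n$ in the two reflexive spaces, uniformly in $n$ and $\theta$. We pass to the limit as before. Comparison with \eqref{eq:identity} gives $\limsup[AX^n,X^n]_T\le[\eta^\theta,X^\theta]_T$, so $\eta^\theta=AX^\theta$.

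Step II is unchanged, since $[P_\rho\eta^\theta,P_\rho X^\theta]_T$ is bounded. It yields $(X,\eta)\in\Lcal_1(x)$. Since $P_\theta X\to X$ and $P_\theta\eta\to\eta$ strongly, \eqref{eq:compare} reads
\[
R^\theta_t+[AX^\theta-\eta,X^\theta-X]_t=o(1)\qquad\text{as }\theta\to1.
\]
Along the sequence of Step II we get $\limsup[AX^\theta,X^\theta]_T\le[\eta,X]_T$, hence $\eta=AX$. Then the bracket is nonnegative by monotonicity. Therefore $R^\theta_t\to0$, and Step IV applies.
\end{proof}

\begin{example}
Let $H$ and $V$ be the closures of the solenoidal fields in $C_c^\infty(\Ocal;\R^d)$ in $L^2$ and in $L^2\cap W^{1,p}$, respectively. Let $A$ be the $p$-Laplacian, $1<p\le2$. Suppose that the $b_i$ are divergence free and that $a$ is bounded. Let $B_iu$ be the projection of $\langle b_i,\nabla\rangle u$ onto $H$. On test fields each $B_i$ is skew-symmetric, so $B$ is closable, and we take its closure. Theorem \ref{thm:abstract} gives well-posedness for this shear thinning Stokes system with no-slip conditions and measurable transport noise.
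\end{example}

\section{Anomalous dissipation}\label{sec:anomaly}

If $p\ge2$ and $a$ is bounded, then $BX\in L^2(Q;\ell^2)$ and so $D_t(X)=0$. We shall show that $p=2$ is the exact threshold. Consider
\begin{equation}\label{eq:oned}
dX_t=\big(|X_t'|^{p-2}X_t'\big)'\,dt+X_t'\circ d\beta_t\quad\text{in }(0,1),\qquad X_t(0)=X_t(1)=0,
\end{equation}
where $\beta$ is a single Brownian motion and the prime denotes $\partial_\xi$. Here $S=H^1_0(0,1)$, and the noise operator is skew-symmetric. In the variable $y=\xi+\beta_t$, this is a deterministic equation on an interval that moves along a Brownian path. See \cite{Kr} for this point of view in the case of the heat equation.

\begin{thm}\label{thm:anomaly}
Let $1<p<2$, and let $X$ be the solution to \eqref{eq:oned} with constant initial datum $x\equiv K$. Then
\[
\lim_{K\to\infty}\frac{D_T(X)}{K^2}=\frac12\,\E\min\Big\{1,\ \max_{[0,T]}\beta-\min_{[0,T]}\beta\Big\}>0.
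\]
\end{thm}

\begin{proof}
Without the drift, the solution is set to zero at each point $y$ that leaves the moving interval. We shall smooth the resulting jumps at the cost of a small flux, and compare $X$ with the process so obtained.

\emph{Step I (the comparison process):}

Since $p<2$, we can fix $\gamma$ with $1/p<\gamma<1/(2p-2)$. Let $\lambda\in(0,1]$ and $w(s):=\lambda s^\gamma$, with derivative $\dot w$. Let
\[
m^+_t:=\max_{r\le t}\beta_r,\qquad s^+_t:=t-\sup\{r\le t:\beta_r=m^+_r\}.
\]
For $y\le m^+_t$ put $h_t(y):=0$. For $y>m_t^+$ put $h_t(y):=\min\{1,(y-m^+_t)/w(s^+_t)\}$, which is read as $1$ if $s_t^+=0$. Set $Y^+_t(y):=\inf_{r\le t}h_r(y)$. Define $m^-$, $s^-$ and $Y^-$ in the same way, with $(1-y,-\beta)$ in place of $(y,\beta)$. Finally, let
\[
Y:=\min\{Y^+,Y^-\},\qquad Z_t(\xi):=Y_t(\xi+\beta_t),\quad\xi\in(0,1).
\]
Then $0\le Z\le1$ and $Z_0=1$. The function $Y_t$ vanishes outside $(m^+_t,1-m^-_t)\subset(\beta_t,1+\beta_t)$.

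Suppose that $s^\pm_t>0$, which holds a.s.\ for each $t>0$. On $(m^+_t,\infty)$, the function $Y^+_t$ is concave and nondecreasing, with $0\le Y_t^+(y)\le(y-m^+_t)/w(s^+_t)$. So its slope is at most $1/w(s^+_t)$, and its total variation is $1$. The same applies to $Y^-_t$. Hence $Z_t\in W^{1,p}_0(0,1)$ and
\begin{equation}\label{eq:Zgrad}
\int_0^1|Z_t'|^p\,d\xi\le w(s^+_t)^{1-p}+w(s^-_t)^{1-p}.
\end{equation}

Now fix $y\in(0,1)$, and let $\tau_y$ be the first time at which $y-\beta_t\in\{0,1\}$. Let $t<\tau_y$. For $r\le t$, the inequality $h_r(y)<1$ requires $w(s^+_r)>y-m^+_t>0$. This can happen only during finitely many excursions of $\beta$ below its maximum. During each of them, $m^+$ is constant and $s^+$ grows at unit speed, so $h_r(y)$ is a Lipschitz function of $r$ which starts at $1$. It follows that $Y^+(y)$ is locally Lipschitz on $[0,\tau_y)$, with
\[
|\partial_tY^+_t(y)|\le k^+_t(y):=\frac{\dot w(s^+_t)}{w(s^+_t)}\,1_{\{0<y-m^+_t<w(s^+_t)\}}.
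\]
Define $k^-$ symmetrically. Then $\partial_tY=f^++f^-$ on $[0,\tau_y)$, for progressively measurable $f^\pm$ with $|f^\pm|\le k^\pm$. From time $\tau_y$ on we have $Y(y)=0$, and we put $f^\pm(y):=0$.

\emph{Step II (the equation for $Z$):}

Let $v(\xi):=\sin(j\pi\xi)$, $j\ge1$. We apply It\^o's formula to $Y_t(y)\,v(y-\beta_t)$. The jump of $Y(y)$ at time $\tau_y$ does not contribute, because $v(y-\beta_{\tau_y})=0$. Integrating in $y$, we obtain
\[
(Z_t,v)=(1,v)+\int_0^t\Big[\frac12(Z_r,v'')-(g_r,v')\Big]dr-\int_0^t(Z_r,v')\,d\beta_r,
\]
where $g:=g^++g^-$ and
\[
g^+_t(\xi):=-\int_\xi^1f^+_t(\xi'+\beta_t)\,d\xi',\qquad g^-_t(\xi):=\int_0^\xi f^-_t(\xi'+\beta_t)\,d\xi'.
\]
We have $|g^+_t|\le\dot w(s^+_t)$, and $g^+_t$ vanishes for $\xi>m^+_t-\beta_t+w(s^+_t)$. Therefore
\begin{equation}\label{eq:gbound}
\int_0^1|g^+_t|^{p'}d\xi\le\dot w(s^+_t)^{p'}\big(m^+_t-\beta_t+w(s^+_t)\big),
\end{equation}
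and the symmetric bound holds for $g^-$.

The variable $s^+_t/t$ has the arcsine law, and $(m^+_t-\beta_t)/\sqrt{s^+_t}$ is independent of it and has the Rayleigh law, see \cite[Chapters VI and XII]{RY}. In particular, $\E\int_0^T(s^+_t)^q\,dt<\infty$ for all $q>-\frac12$. By the choice of $\gamma$,
\[
\gamma(1-p)>-\tfrac12,\qquad(\gamma-1)p'+\tfrac12>-\tfrac12,\qquad\gamma>\tfrac12.
\]
Thus \eqref{eq:Zgrad} and \eqref{eq:gbound} give
\begin{equation}\label{eq:moments}
\int_Q|Z'|^p\le C\lambda^{1-p},\qquad\int_Q|g|^{p'}\le C\lambda^{p'},
\end{equation}
with $C$ independent of $\lambda$. The process $Z$ is bounded, and so it is weakly continuous by its equation. Hence $Z\in\Vb$ and $g\in\Gb$. The functions $v$ span a core of the Dirichlet Laplacian, so Proposition \ref{prop:ito} (2) shows that $(Z,g)\in\Lcal_1(1)$.

\emph{Step III (comparison):}

With $\eta=|X'|^{p-2}X'$ we have $(X-KZ,\eta-Kg)\in\Lcal_1(0)$. By Proposition \ref{prop:balance},
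\[
\frac12\E\|X_T-KZ_T\|^2+\int_Q(\eta-Kg)(X'-KZ')\le0.
\]
Young's inequality and \eqref{eq:moments} yield
\[
\E\|X_T-KZ_T\|^2+\int_Q|X'|^p\le C\big(K^p\lambda^{1-p}+K^{p'}\lambda^{p'}\big).
\]
Since $p'>2$, we can choose $\lambda:=K^{-\kappa}$ with $(p'-2)/p'<\kappa<p'-2$. Then the right hand side is $o(K^2)$ as $K\to\infty$.

Moreover, $Y_T(y)=1$ whenever $m^+_T+w(T)<y<1-m^-_T-w(T)$, and $w(T)\to0$. Hence $\E\|Z_T\|^2\to\E(1-m^+_T-m^-_T)_+$. The energy balance for $X$ now gives
\[
\frac{D_T(X)}{K^2}=\frac12-\frac{\E\|X_T\|^2}{2K^2}-\frac1{K^2}\int_Q|X'|^p\ \longrightarrow\ \frac12\,\E\min\{1,m^+_T+m^-_T\}.\qedhere
\]
\end{proof}

\appendix

\section{The energy identity}\label{app}

We prove Lemma \ref{lem:energy} by the time discretization of \cite{KR}. The usual statements of It\^o's formula do not apply directly, since $S$ need not be reflexive and the two parts of the drift have different integrability in time.

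\begin{proof}[Proof of Lemma \ref{lem:energy}]
Set
\[
\ell_r(v):=(g_r,\nabla v)+\frac12(Bu_r,Bv),\qquad M_t:=\theta\sum_i\int_0^tB_iu_r\,d\beta^i_r.
\]
By \eqref{eq:holder}, $\E\int_0^T\|\ell_r\|_{S^*}\,dr<\infty$. The process $M$ is a continuous $H$-valued martingale with $\E\|M_t\|^2=\theta^2\int_{Q_t}|Bu|^2$. We have to show that
\begin{equation}\label{eq:goal}
\E\|u_t\|^2=\E\|x\|^2-2\E\int_0^t\ell_r(u_r)\,dr+\E\|M_t\|^2.
\end{equation}
Fix $s<t$, and let $\delta$ denote increments over $[s,t]$. As $S$ is separable, almost surely
\[
(\delta u-\delta M,v)=-\int_s^t\ell_r(v)\,dr\qquad\text{for all }v\in S.
\]
So we may insert random elements $v$. Call a time $t$ \emph{regular} if $u_t\in S$ a.s.\ and $\varphi(\nabla u_t)+|Bu_t|^2$ is integrable over $\Omega\times\Ocal$. Almost all times are regular.

We have $\|u_s+\delta M\|^2\ge\|u_t\|^2-2(\delta u-\delta M,u_t)$ and $\E(u_s,\delta M)=0$. If $t$ is regular, it follows that
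\begin{equation}\label{eq:upper}
\E\|u_t\|^2-\E\|u_s\|^2\le-2\E\int_s^t\ell_r(u_t)\,dr+\E\|\delta M\|^2.
\end{equation}
Let $N$ be a bounded continuous martingale with values in a finite dimensional subspace of $S$. By projecting and stopping $M$, we can make $\E\|M_T-N_T\|^2$ as small as we wish. We have $\|u_t\|^2-\|u_s\|^2\ge2(\delta u,u_s+\delta N)-\|\delta N\|^2$. If $s$ is regular, it follows that
\begin{equation}\label{eq:lower}
\E\|u_t\|^2-\E\|u_s\|^2\ge-2\E\int_s^t\ell_r(u_s+\delta N)\,dr+\E\|\delta M\|^2-\E\|\delta M-\delta N\|^2.
\end{equation}

Extend $u$ by zero outside $[0,T]$. Consider the grid $\tau(\vartheta+\mathbb Z)$, where $\tau>0$ and $\vartheta\in(0,1)$, and let $r^-\le r<r^+$ be the grid points next to $r$. If $\vartheta$ is uniformly distributed, then so is $|r^\pm-r|/\tau$. Therefore
\[
\int_0^1\E\int_0^T|\ell_r(u_{r^\pm}-u_r)|\,dr\,d\vartheta\le\sup_{|h|\le\tau}\E\int_0^T|\ell_r(u_{r+h}-u_r)|\,dr.
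\]
The right hand side tends to zero with $\tau$, by \eqref{eq:holder} and the continuity of translations in $L^\varphi(Q)$ and in $L^2(Q;\ell^2)$. So there is a sequence of grids with $\tau\to0$, whose points in $[0,T]$ are regular, along which $\E\int_0^T|\ell_r(u_{r^\pm}-u_r)|\,dr\to0$.

Fix $t>0$, and let $t_1<\dots<t_m$ be the grid points in $(0,t)$. Sum \eqref{eq:upper} over $[0,t_1],\ldots,[t_{m-1},t_m]$ and let $\tau\to0$. By weak continuity, $\E\|u_t\|^2\le\liminf\E\|u_{t_m}\|^2$, and we obtain ``$\le$'' in \eqref{eq:goal}.

Next, sum \eqref{eq:lower} over $[t_1,t_2],\ldots,[t_m,t]$. The terms $\ell_r(\delta N)$ disappear in the limit by dominated convergence, and $\liminf\E\|u_{t_1}\|^2\ge\E\|x\|^2$. We obtain ``$\ge$'' in \eqref{eq:goal} up to the error $\E\|M_T-N_T\|^2$, which is arbitrarily small.
\end{proof}

\end{document}
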